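# The number of measurements needed for sparse recovery via $\ell^q$-minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many measurements beyond the minimum $2s$ are needed to recover all $s$-sparse vectors in $\mathbb R^n$ by $\ell^q$-minimization. The excess has order $qs\log(n/s)$, apart from rounding and the trivial limit imposed by $n$. Equivalently, for $s\ge2$ and $2s\le m\le n-2$, the largest exponent admitted by an $m\times n$ matrix has order $\min\{1,(m-2s+1)/(s\log(en/m))\}$. Gaussian matrices attain this order, even when $m=2s$.

## 1. Introduction and Main Results

For $x\in\mathbb R^n$ and $q>0$, put $\|x\|_q=(\sum_i|x_i|^q)^{1/q}$. A vector is *$s$-sparse* if at most $s$ of its coordinates are nonzero. We write $x_S$ for the vector obtained from $x$ by setting the coordinates outside $S$ to zero, and $x_1^*\ge\dots\ge x_n^*$ for the moduli of the coordinates in decreasing order. Matrices are real and logarithms are natural. A *Gaussian matrix* has independent standard normal entries.

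Given an $m\times n$ matrix $A$ and $0<q\le1$, one tries to reconstruct $x$ from $Ax$ by solving
$$
\min\|y\|_q\quad\text{subject to}\quad Ay=Ax. \tag{1.1}
$$
Whether this succeeds for all sparse vectors depends only on the kernel of $A$.

**Proposition 1.1** ([9]). *The following are equivalent.*

(i) *Every $s$-sparse $x$ is the unique solution of (1.1).*

(ii) *$\|h_S\|_q<\|h_{S^c}\|_q$ whenever $0\ne h\in\ker A$ and $\#S\le s$.*

*If they hold for $q$, they hold for every smaller positive exponent.*

We call this property $N(q,s)$. Let $q_s(A)$ be the supremum of the $q\in(0,1]$ for which $A$ has it, and zero if there are none.

No decoder can recover all $s$-sparse vectors from fewer than $2s\le n$ measurements. Sun [11] proved that $q_s(A)>0$ as soon as $A$ is injective on $s$-sparse vectors, so $2s$ measurements suffice for *some* exponent. This leaves a quantitative question: how small must the exponent be, and how many further measurements does a larger one cost? Our main result answers it for all sizes, up to absolute constants.

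**Theorem 1.2.** *There are absolute constants $c,C>0$ such that, for all integers $s\ge2$ and $2s\le m\le n-2$,*
$$
\min\Big\{1,\ c\,\frac{m-2s+1}{s\log(en/m)}\Big\}\ \le\ \sup_{A\in\mathbb R^{m\times n}}q_s(A)\ \le\ \min\Big\{1,\ C\,\frac{m-2s+1}{s\log(en/m)}\Big\}. \tag{1.2}
$$
*If $q$ is the left side of (1.2), a Gaussian matrix has $N(q,s)$ with probability at least $1-\max\{e^{-m},\binom ns^{-1}\}$.*

Neither restriction can be removed. A matrix with pairwise nonparallel unit columns has $N(1,1)$. If $n=m+1>2s$, a matrix whose kernel is spanned by $(1,\dots,1)$ has $N(1,s)$.

Let $m_q(n,s)$ be the least number of rows of a matrix with $n$ columns and property $N(q,s)$. We write $\asymp$ for equality up to absolute constant factors.

**Corollary 1.3.** *For $s\ge2$, $n>2s$ and $0<q\le1$,*
$$
m_q(n,s)-2s+1\ \asymp\ \min\{\,n-2s,\ 1+qs\log(n/s)\,\}.
$$

Thus, for $n\ge3s$ and $s\to\infty$, recovery from $(2+o(1))s$ measurements is possible exactly when $q\log(n/s)\to0$. With precisely $2s$ measurements, the best exponent has order $1/(s\log(n/s))$.

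The closest earlier results are the following two, and we use both.

* **Chartrand and Staneva** [3]. There is an absolute constant $C_0$ such that a Gaussian matrix has $N(q,s)$ with probability at least $1-\binom ns^{-1}$ if
$$
n>m\ge C_0\,s\,(1+q\log(n/s)). \tag{1.3}
$$
* **Foucart, Pajor, Rauhut and Ullrich** [8, Section 2]. If $m<n$, $1\le s'<n/2$, and $A$ has $N(q,2s')$, then
$$
m\ge \frac{q s'}{\log 9}\,\log\frac{n}{4s'}. \tag{1.4}
$$

These determine the order of $m_q(n,s)$, but not of its excess over $2s$. As observed in [8], (1.4) becomes weaker than $m\ge2s$ for small $q$. At $m=2s$ it allows exponents that are too large by a factor of order $s$, and (1.3) does not apply. Wang, Xu and Tang [12] computed the Gaussian threshold in the limit $m/n\to1$. Chen and Gu [4] list the number of random measurements required for $N(q,s)$ among the questions left by their work.

Another line of work bounds $q_s(A)$ through restricted isometry constants [6, 7, 11, 13]. Sun [11] obtained exponents of order $1-\delta_{2s}$, and Zhang and Li [13] found the sharp condition on $\delta_{2s}$ that is valid for all $s$. For a Gaussian matrix with $m=2s$ and $n=2m$, however, $1-\delta_{2s}$ is exponentially small in $s$ even after the best rescaling [10]. These two conditions then give an exponentially small exponent, while Theorem 1.2 shows that the true one has order $1/s$.

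The harder half of Theorem 1.2 is the following obstruction, which holds for every matrix.

**Theorem 1.4.** *There is an absolute constant $C$ with the following property. If $s\ge2$, $2s\le m\le n-2$, and an $m\times n$ matrix has $N(q,s)$, then*
$$
q\,s\log(en/m)\le C\,(m-2s+1).
$$

The other half rests on an inequality for Gaussian kernels.

**Theorem 1.5.** *Let $A$ be an $m\times n$ Gaussian matrix with $m<n$, and put $k=m+1$. With probability at least $1-e^{-k}$, every $h\in\ker A$ satisfies*
$$
\big(h_1^*h_2^*\cdots h_k^*\big)^{1/k}\ \ge\ \Big(\frac{k}{15n}\Big)^2\frac{\|h\|_2}{\sqrt k}. \tag{1.5}
$$

The number of factors is the largest possible, since the kernel contains nonzero $k$-sparse vectors. For bounded $n/m$, (1.5) implies Kashin's classical inequality $\|h\|_1\ge c\sqrt n\,\|h\|_2$. It also gives recovery of compressible vectors all the way down to $m=2s$.

**Theorem 1.6.** *Let $2s\le m<n$ and $0<q\le 1$. Suppose that (1.5) holds on $\ker A$ and that*
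$$
m-2s+1\ge14\,q\,(m+1)\log(en/m).
$$
*Then $A$ has $N(q,s)$. Moreover, for every $x\in\mathbb R^n$, every solution $\hat x$ of (1.1) satisfies*
$$
\|\hat x-x\|_q^q\le\frac{10(m+1)}{m-2s+1}\,\min_{\#S\le s}\|x_{S^c}\|_q^q .
$$

Both halves use the interpolation formula of Chung and Yao [5]. It expresses a polynomial on the kernel through its values at the vectors of minimal support. For Theorem 1.5, it transfers an estimate from those finitely many vectors to the whole kernel. For Theorem 1.4, it helps us reduce the support of a kernel vector while preserving a gap between its large and small coordinates.

We do not determine the best constants in (1.2). The results concern global minimizers of (1.1), and we make no claim about the cost of computing them.

## 2. Proofs

Throughout this section,
$$
t=m-2s+1,\qquad L=\log(en/m).
$$
We call $A$ *generic* if all its $m\times m$ minors are nonzero.

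### 2.1. Proof of Theorem 1.5

We need the homogeneous form of the Chung–Yao formula.

**Lemma 2.1** ([5]). *Let $f_1,\dots,f_N$ be linear forms on a space $W$ of dimension $K\le N$, any $K$ of which are independent. For each set $Z$ of $K-1$ indices, choose $v^Z\ne0$ with $f_j(v^Z)=0$ for $j\in Z$. Then every homogeneous polynomial $p$ of degree $N-K+1$ on $W$ satisfies*
$$
p(h)=\sum_Zp(v^Z)\prod_{j\notin Z}\frac{f_j(h)}{f_j(v^Z)},\qquad h\in W.
$$

*Proof.* The product $\prod_{j\notin Z}f_j$ is nonzero at $v^Z$ and vanishes at $v^{Z'}$ for $Z'\ne Z$. These $\binom N{K-1}$ products are therefore independent. Their number is the dimension of the space of homogeneous polynomials of degree $N-K+1$, so they form a basis. Evaluation at $v^Z$ gives the coefficients. $\square$

*Proof of Theorem 1.5.* Almost surely $A$ is generic. Then any $n-m$ coordinate forms are independent on $\ker A$. Each set $J$ of $k$ indices supports a unit kernel vector $u^J$, unique up to sign. By rotation invariance, $u^J$ with a random sign is uniform on the sphere of $\mathbb R^J$.

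Let $h\in\ker A$. Apply Lemma 2.1 to the $n$ coordinate forms and to $p(g)=\langle h,g\rangle^k$. Since $|p(u^J)|\le\|h\|_2^k$, we get
$$
\Big(\frac{\|h\|_2}{\sqrt k}\Big)^k\le \Lambda\,h_1^*\cdots h_k^*,\qquad
\Lambda=\sum_{\#J=k}\ \prod_{i\in J}\frac1{\sqrt k\,|u_i^J|}. \tag{2.1}
$$

Write a standard normal vector in $\mathbb R^k$ as $\gamma=\|\gamma\|_2u$, with $\|\gamma\|_2$ and $u$ independent. Jensen's inequality gives $\mathbb E\|\gamma\|_2^{-k/2}\ge k^{-k/4}$. Hence
$$
\mathbb E\prod_{i=1}^k(\sqrt k\,|u_i|)^{-1/2}\le\big(\mathbb E|\gamma_1|^{-1/2}\big)^k=\Big(\frac{\Gamma(1/4)}{2^{1/4}\sqrt\pi}\Big)^k\le2^k .
$$
It follows that $\mathbb E\Lambda^{1/2}\le\binom nk2^k\le(2en/k)^k$. By Markov's inequality, $\Lambda\le(2e^2n/k)^{2k}$ with probability at least $1-e^{-k}$. Since $2e^2<15$, (1.5) follows from (2.1). $\square$

### 2.2. Proof of Theorem 1.6

Let $k=m+1$, and take $h\in\ker A$ with $\|h\|_2^2=k$. For $a>0$,
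$$
1+q\log a\le a^q\le1+qa^2/2,\qquad \log a\le a^2/2 .
$$
Therefore $\sum_{j\le s}(h_j^*)^q\le s+qk/2\le k$. By (1.5),
$$
\sum_{s<j\le k}(h_j^*)^q\ge k-s+q\sum_{s<j\le k}\log h_j^*\ge k-s-2qk\log\frac{15n}k-\frac{qk}2 .
$$
So for every $S$ with $\#S\le s$,
$$
\|h_{S^c}\|_q^q-\|h_S\|_q^q\ge t-qk\Big(1+2\log\frac{15n}k\Big)\ge t-7qkL\ge\frac t2 .
$$
This proves $N(q,s)$. Together with $\|h_S\|_q^q\le k$ and homogeneity, it also gives
$$
\|h_{S^c}\|_q^q\ge\Big(1+\frac t{2k}\Big)\|h_S\|_q^q\qquad\text{for all }h\in\ker A. \tag{2.2}
$$

Now let $h=\hat x-x$, $\#S\le s$ and $\sigma=\|x_{S^c}\|_q^q$. The inequality $\|\hat x\|_q\le\|x\|_q$ and the triangle inequality for $\|\cdot\|_q^q$ give $\|h_{S^c}\|_q^q\le\|h_S\|_q^q+2\sigma$. By (2.2), $\|h_S\|_q^q\le4k\sigma/t$. Hence $\|h\|_q^q\le(8k/t+2)\sigma\le10k\sigma/t$. $\square$

### 2.3. Proof of Theorem 1.4

We may assume that $A$ is generic. Indeed, property (ii) of Proposition 1.1 passes to a subspace of $\ker A$ of dimension $n-m$. By compactness of the unit sphere it is an open condition on such subspaces, and kernels of generic matrices are dense among them.

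In the five lemmas below, $A$ is generic and has $N(q,s)$. The first says that a kernel vector with little more than $2s$ nonzero coordinates is almost flat after taking $q$-th powers.

**Lemma 2.2.** *If $0\ne g\in\ker A$ is supported in $I$, then $g_s^*>0$ and*
$$
\sum_{i\in I}\Big|\,|g_i/g_s^*|^q-1\Big|<\#I-2s .
$$

*Proof.* By $N(q,s)$, the vector $g$ is not $s$-sparse, so $g_s^*>0$. Put $y_i=|g_i/g_s^*|^q$, and let $S\subset I$ index $s$ largest coordinates. The sum equals
$$
\sum_{i\in S}y_i-\sum_{i\in I\setminus S}y_i+\#I-2s .
$$
The difference of the first two terms is negative by $N(q,s)$. $\square$

The second lemma settles the case of bounded $n/m$.

**Lemma 2.3.** *If $m\ge4$ and $n\ge m+2$, then $qm\le128t$.*

*Proof.* The kernel vectors supported on a fixed set of $m+2$ indices form a plane. Choose a basis $u,v$ of it with $v_i\ne0$ at all these indices. By genericity the ratios $\theta_i=u_i/v_i$ are distinct. Number them increasingly, and put $r=\lfloor(m+2)/4\rfloor\ge m/8$.

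Suppose first that $\theta_{2r}-\theta_r\le\theta_{3r}-\theta_{2r}$. Let $g=u-\frac12(\theta_r+\theta_{2r})v$, and pair each $i\in(r,2r]$ with $i'=i+2r$. In the opposite case, let $g=u-\frac12(\theta_{2r}+\theta_{3r})v$, and pair each $i\in(2r,3r]$ with $i'=i-2r$. In either case we have $r$ disjoint pairs with $3|g_i/v_i|\le|g_{i'}/v_{i'}|$.

Put $y_i=|g_i/g_s^*|^q$ and $z_i=|v_i/v_s^*|^q$. Then $3^qy_iz_{i'}\le y_{i'}z_i$. Since
$$
\Big(\frac{1+q/4}{1-q/4}\Big)^2<3^q\qquad(0<q\le1),
$$
one of the four numbers $y_i,y_{i'},z_i,z_{i'}$ differs from $1$ by more than $q/4$. Sum over the pairs, and apply Lemma 2.2 to $g$ and $v$. This gives $rq/4\le2(t+1)\le4t$. $\square$

For large $n/m$, we first find a kernel vector with many large and many small coordinates. This is a packing argument, as is the proof of (1.4) in [8].

**Lemma 2.4.** *Let $1\le b\le m$ be an integer, let $Q=\lfloor(n-m)/b\rfloor\ge1$, and suppose that $\varepsilon=150\,Q^{-b/(2m)}\le1$. There are disjoint sets $S,T$ with $b<\#S\le2b$ and $\#T=m$, and a vector $h\in\ker A$ supported in $S\cup T$, such that*
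$$
|h_\alpha|=1\quad(\alpha\in S),\qquad|h_j|\le\varepsilon\quad(j\in T).
$$

*Proof.* Choose $T$ so that the column submatrix $A_T$ has the largest determinant in modulus. Multiply $bQ$ other columns by $A_T^{-1}$ to form a matrix $X$. Every minor of $X$ has the form $\pm\det A_{T'}/\det A_T$, so it has modulus at most $1$. Put $\Sigma=\mathrm{Id}+XX^{\mathsf T}/Q$. The Cauchy–Binet formula gives
$$
\det\Sigma\le\sum_j\binom mj\binom{bQ}jQ^{-j}\le2^me^b\le(2e)^m .
$$

Split the columns of $X$ into $b$ groups of size $Q$. Choose one column uniformly and independently from each group, and let $y$ be their sum. The covariance of $y$ is at most $\Sigma$. By Markov's inequality, at least half of the $Q^b$ choices put $y$ in the ellipsoid
$$
\|\Sigma^{-1/2}(y-\mathbb Ey)\|_2\le\sqrt{2m}.
$$

Partition $\mathbb R^m$ into cubes of side $\varepsilon$. Since $\Sigma\succeq\mathrm{Id}$, the cubes meeting this ellipsoid lie in the concentric ellipsoid of radius $3\sqrt m$. The volume of the latter is at most $(3\sqrt{2\pi e})^m(2e)^{m/2}\le30^m$. Some cube therefore receives at least
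$$
\tfrac12Q^b(\varepsilon/30)^m=\tfrac12\,5^mQ^{b/2}>2^bQ^{b/2}
$$
choices.

At most $2^bQ^{b/2}$ choices differ from a given one in $b/2$ groups or fewer. So two choices in this cube differ in more than $b/2$ groups. The difference $x$ of their indicator vectors has entries $\pm1$ on its support $S$, with $b<\#S\le2b$. Moreover $\|Xx\|_\infty\le\varepsilon$. Let $h$ equal $x$ on $S$ and $-Xx$ on $T$. $\square$

The support of $h$ is too large for Lemma 2.2 to be useful. We must remove about $\#S$ coordinates while keeping the imbalance. Applied directly, Lemma 2.1 could put all of the imbalance into a few extremely small coordinates, and each of those contributes at most $1$ in Lemma 2.2. We prevent this by perturbing the interpolation nodes.

From now on take $b=\lfloor m/10\rfloor$, and let $S,T,h,\varepsilon$ be as in Lemma 2.4. Put
$$
K=\#S\le m/5,\qquad I=S\cup T,\qquad W=\{g\in\ker A:\ \operatorname{supp}g\subset I\}.
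$$
Then $\dim W=K$ and $\#I-2s=K-1+t$. By genericity, any $K$ of the coordinate forms indexed by $I$ are independent on $W$.

For all $K$ exceeding an absolute constant, there is a $10$-regular graph on $S$ in which at least $2\#E$ edges leave each set $E$ with $\#E\le K/2$ [2]. Assume that $K$ is this large, and fix such a graph. The number $e(E)$ of edges inside $E$ satisfies
$$
e(E)\le5\#E\ \text{ for all }E,\qquad e(E)\le4\#E\ \text{ if }\#E\le K/2. \tag{2.3}
$$
Discard one edge, and label the other $5K-1$ edges by the elements of a set $T_0\subset T$. For $j\in T_0$, let $\alpha(j),\beta(j)\in S$ be the endpoints of edge $j$, and put
$$
\omega_j(g)=\max\{|g_{\alpha(j)}|,\ |g_{\beta(j)}|\}.
$$

**Lemma 2.5.** *Let $0<\tau\le\varepsilon$. There are a set $Z\subset T_0$ with $\#Z=K-1$ and a vector $v\in W$, nonzero at every index of $S$, such that*
$$
|v_j|\le2\tau\,\omega_j(v)\qquad(j\in Z), \tag{2.4}
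$$
$$
\prod_{j\in T_0\setminus Z}\max\{|v_j|,\ \tau\omega_j(v)\}\le(900\varepsilon)^{4K}\prod_{\alpha\in S}|v_\alpha|^4 . \tag{2.5}
$$

*Proof.* Let $\xi_j,\xi_j'$, for $j\in T_0$, be independent and uniform on $[-1,1]$. Define linear forms on $W$ by
$$
f_j(g)=g_j-\tau\big(\xi_jg_{\alpha(j)}+\xi'_jg_{\beta(j)}\big).
$$
The determinant of any $K$ of these forms is a polynomial in the random variables, and it is nonzero at the origin. So almost surely any $K$ of the forms are independent.

For each $Z\subset T_0$ of size $K-1$, let $v^Z$ be a unit vector annihilated by the forms indexed by $Z$. It can be chosen to depend only on the variables with indices in $Z$. For the $4K$ indices $j\in T_0\setminus Z$, put
$$
B_j^Z=\max\{|v_j^Z|,\ \tau\omega_j(v^Z)\}.
$$
This number is positive almost surely, because $f_j(v^Z)\ne0$.

Condition on the variables with indices in $Z$. We claim that
$$
\mathbb E\big(B_j^Z/|f_j(v^Z)|\big)^{1/2}\le4 .
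$$
Write $a=\tau\omega_j(v^Z)$. If $|v_j^Z|\ge3a$, then $|f_j(v^Z)|\ge B_j^Z/3$, and the claim follows. Otherwise $B_j^Z\le3a$. After conditioning also on a suitable one of $\xi_j,\xi'_j$, the value $f_j(v^Z)$ is uniform on an interval of length $2a$. Hence $\mathbb E|f_j(v^Z)|^{-1/2}\le2a^{-1/2}$, and the claim follows again.

The factors for different $j\notin Z$ are conditionally independent, so
$$
\mathbb E\sum_Z\prod_{j\in T_0\setminus Z}\Big(\frac{B_j^Z}{|f_j(v^Z)|}\Big)^{1/2}\le2^{5K}4^{4K}=2^{13K}.
$$
Fix an outcome for which any $K$ forms are independent and the sum is at most $2^{13K}$. Then for every $Z$,
$$
\prod_{j\in T_0\setminus Z}\frac{B_j^Z}{|f_j(v^Z)|}\le2^{26K}\le100^{4K}.
$$

Apply Lemma 2.1 to the $5K-1$ forms $f_j$ and to $p(g)=\prod_{\alpha\in S}g_\alpha^4$, which has degree $4K$. We have $p(h)=1$ and $|f_j(h)|\le3\varepsilon$. Therefore
$$
1\le2^{5K}(300\varepsilon)^{4K}\max_Z\frac{p(v^Z)}{\prod_{j\in T_0\setminus Z}B_j^Z}.
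$$
Take a maximizing $Z$ and $v=v^Z$. Then $p(v)\neq0$, and (2.5) holds because $2^5\le3^4$. The equations $f_j(v)=0$ for $j\in Z$ give (2.4). $\square$

The coordinates of $v$ in $Z$ are small but need not vanish. The last lemma makes almost all of them vanish. We move to vertices of polytopes, as in the rounding method of Beck and Fiala [1], and use $N(q,s)$ to show that the process cannot stop early. Put $Y=I\setminus Z$, so that $S\subset Y$ and $\#Y=m+1$.

**Lemma 2.6.** *In Lemma 2.5, suppose that $\tau=e^{-20/q}$ and $q\log(m/t)\le1$. Then some $g\in W$ has fewer than $10t$ nonzero coordinates in $Z$ and satisfies $|g_i-v_i|\le|v_i|/2$ for all $i\in Y$.*

*Proof.* Put $\rho(r)=(1-r/K)/2$. For an integer $0\le r\le K-1$, call $g\in W$ *$r$-admissible* if it has at most $r$ nonzero coordinates in $Z$ and
$$
|g_i-v_i|\le\rho(r)|v_i|\quad(i\in Y),\qquad\sum_{j\in Z}\frac{|g_j|}{\omega_j(v)}\le2\tau K .
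$$
By (2.4), $v$ is $(K-1)$-admissible. Take an $r$-admissible $g$ with $r$ least. Since $\rho$ is decreasing, the set $R=\{j\in Z:g_j\ne0\}$ has exactly $r$ elements. Suppose, for a contradiction, that $r\ge10t$.

*Step 1: a vertex.* Let $U$ be the space of all $u\in W$ that vanish on $Z\setminus R$ and satisfy
$$
\sum_{i\in Y,\ g_i\ne0}|g_i|^q\,\frac{u_i}{g_i}=0. \tag{2.6}
$$
Then $\dim U\ge K-(K-1-r)-1=r$. Put $\theta=r/(30K)$ and $\sigma_j=\operatorname{sign}g_j$. Consider the $u\in U$ satisfying
$$
|u_i|\le\theta|g_i|\ \ (i\in Y),\qquad
\sigma_j(g_j+u_j)\ge0\ \ (j\in R),\qquad
\sum_{j\in R}\frac{\sigma_j(g_j+u_j)}{\omega_j(v)}\le2\tau K .
$$
They form a bounded polytope containing $0$. Let $u$ be a vertex. At least $r$ linearly independent constraints are tight at $u$.

For $i\in Y$ we have $|u_i|\le\frac32\theta|v_i|$, and $\rho(r)+\frac32\theta=\rho(0.9r)$. So if $g+u$ vanished at $r/10$ or more indices of $R$, it would be $r'$-admissible for some $r'\le0.9r$. The minimality of $r$ excludes this. Hence $|u_i|=\theta|g_i|$ for at least $0.9r-1\ge0.8r$ indices $i\in Y$.

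Choose the sign in
$$
w=g\pm u/\theta
$$
so that $w$ vanishes at $0.4r$ or more indices of $Y$. The vector $w$ lies in $W$ and also vanishes on $Z\setminus R$.

*Step 2: the scale of $w$.* Put $M=g_s^*$. Since $g$ has $K-1-r$ zeros in $Z$, Lemma 2.2 gives
$$
\sum_{i\in Y}\big||g_i/M|^q-1\big|<r+t\le2r. \tag{2.7}
$$
As $2r\le0.4m$, it follows that $\sum_{i\in Y}|g_i|^q\ge0.6\,mM^q$.

On $Y$ we can write $w_i=\mu_ig_i$ with $0\le\mu_i\le2$, and then $\mu_i^q\ge\mu_i/2$. By (2.6),
$$
\sum_{i\in Y}|w_i|^q\ge\frac12\sum_{i\in Y}\mu_i|g_i|^q=\frac12\sum_{i\in Y}|g_i|^q\ge0.3\,mM^q .
$$
In particular $w\ne0$. Lemma 2.2 gives $\sum_{i\in I}|w_i/w_s^*|^q\le2\#I\le2.4m$. Therefore
$$
(w_s^*)^q\ge M^q/8. \tag{2.8}
$$

*Step 3: $w$ is small on most of $R$.* The constraints imply $\sum_{j\in R}|u_j|/\omega_j(v)\le4\tau K$. Hence
$$
\sum_{j\in R}|w_j|/\omega_j(v)\le122\,\tau K^2/r .
$$
Also $\omega_j(v)\le2\omega_j(g)$. By Markov's inequality, there is $R'\subset R$ with $\#R'\ge0.9r$ on which
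$$
|w_j|\le2440\,(K/r)^2\,\tau\,\omega_j(g).
$$
Every vertex of the graph lies on at most $10$ edges, so (2.7) gives $\sum_{j\in R}\omega_j(g)^q\le21\,rM^q$. By hypothesis, $(K/r)^q\le e$ and $\tau^q=e^{-20}$. Together with (2.8), these estimates give
$$
\sum_{j\in R'}|w_j/w_s^*|^q\le8\cdot2440\cdot e^{2}\cdot e^{-20}\cdot21\,r<0.1r .
$$

Now apply Lemma 2.2 to $w$. Count the contributions of $Z\setminus R$, of the zeros in $Y$, and of $R'$:
$$
K-1+t>(K-1-r)+0.4r+(0.9r-0.1r).
$$
Thus $r<5t$, which is the required contradiction. $\square$

*Proof of Theorem 1.4.* Apply (1.4) with $s'=\lfloor s/2\rfloor\ge s/3$. Since $4s'\le m$, it gives $qsL\le8m$. This proves the theorem when $t\ge c_0m$, for any fixed $c_0>0$. Lemma 2.3 proves it when $n\le C_1m$, for any fixed $C_1$. We may therefore assume that
$$
t<c_0m,\qquad n>C_1m,
$$
where $c_0$ is a small absolute constant and $C_1$ is a large one. Since $t\geq1$, this forces $m>1/c_0$.

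We show that $qmL<10^5t$. If not, Proposition 1.1 allows us to decrease $q$ until
$$
qmL=10^5t. \tag{2.9}
$$

We first check the hypotheses of the lemmas. For small $c_0$, (2.9) gives $qL\le1$ and $q\log(m/t)\le1$. Also $m/20\le b\le m/10$ and $n/m\le Q\le20n/m$. Hence
$$
e^{-L}\le\varepsilon\le150\,(n/m)^{-1/40}.
$$
For large $C_1$ this gives $2700\varepsilon\le e^{-L/80}$, so Lemma 2.4 applies. Since $K>m/20$, a small $c_0$ ensures that the graph exists and that $K\ge44t$. Finally, $\tau=e^{-20/q}\le e^{-L}\le\varepsilon$.

Let $g$ be given by Lemmas 2.5 and 2.6. On $Y$ we have $\frac12|v_i|\le|g_i|\le\frac32|v_i|$. So (2.5) yields
$$
\prod_{j\in T_0\setminus Z}\max\{|g_j|,\ \tau\omega_j(g)\}\le(2700\varepsilon)^{4K}\prod_{\alpha\in S}|g_\alpha|^4\le e^{-KL/20}\prod_{\alpha\in S}|g_\alpha|^4 . \tag{2.10}
$$
Both sides are homogeneous of degree $4K$, so we may normalize $g_s^*=1$.

Put $x_i=q\log|g_i|\in[-\infty,\infty)$, which is finite for $i\in S$. Let $x_i^+$ and $x_i^-$ be its positive and negative parts. Since $g$ has more than $K-1-10t$ zeros in $Z$, Lemma 2.2 gives
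$$
\sum_{i\in Y}|e^{x_i}-1|<11t. \tag{2.11}
$$

Put $\nu_j=\min\{x^-_{\alpha(j)},x^-_{\beta(j)}\}$. Then
$$
-q\log\max\{|g_j|,\ \tau\omega_j(g)\}\le\min\{x_j^-,\ 20+\nu_j\}\le\min\{x_j^-,20\}+\nu_j .
$$
Taking logarithms in (2.10), we obtain
$$
\frac{qKL}{20}\le4\sum_{\alpha\in S}(x_\alpha^+-x_\alpha^-)+\sum_{j\in T_0\setminus Z}\min\{x_j^-,20\}+\sum_{j\in T_0\setminus Z}\nu_j . \tag{2.12}
$$

The expansion of the graph controls the last sum. Let $E_a=\{\alpha\in S:x_\alpha^->a\}$. For $a\ge1$, (2.11) gives $\#E_a\le22t\le K/2$. By (2.3),
$$
\sum_{j\in T_0\setminus Z}\nu_j\le\int_0^\infty e(E_a)\,da\le4\int_0^\infty\#E_a\,da+\int_0^1\#E_a\,da
=4\sum_{\alpha\in S}x_\alpha^-+\sum_{\alpha\in S}\min\{x_\alpha^-,1\}.
$$
Insert this in (2.12). The terms $4\sum_\alpha x_\alpha^-$ cancel. For the remaining terms use $x^+\le(e^x-1)^+$ and $\min\{x^-,20\}\le21(1-e^x)^+$. By (2.11),
$$
\frac{qKL}{20}\le4\sum_{\alpha\in S}x_\alpha^++\sum_{i\in Y}\min\{x_i^-,20\}\le21\sum_{i\in Y}|e^{x_i}-1|<231t .
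$$
Since $K>m/20$, we get $qmL<92400\,t$. This contradicts (2.9). $\square$

### 2.4. Proof of Theorem 1.2

The upper bound is Theorem 1.4. For the lower bound, fix $a\ge2$ with $C_0(1+\log a)/a\le1/2$, and put
$$
c=\min\Big\{\frac1{14(a+1)},\ \frac1{2C_0}\Big\},\qquad q=\min\Big\{1,\ \frac{ct}{sL}\Big\}.
$$

If $m\le as$, then $14q(m+1)L\le t$. By Theorems 1.5 and 1.6, a Gaussian matrix has $N(q,s)$ with probability at least $1-e^{-m}$.

If $m>as$, then $qs\log(n/s)\le cm+s\log(m/s)$. Hence
$$
C_0s\big(1+q\log(n/s)\big)\le C_0m\Big(c+\frac{1+\log a}a\Big)\le m .
$$
Thus (1.3) holds, and the result of [3] applies. $\square$

### 2.5. Proof of Corollary 1.3

For the upper bound, take $t=\lceil2qs\log(n/s)/c\rceil$ and $m=2s-1+t$, with $c$ from Theorem 1.2. Since $m\ge2s$ and $n>2s$, we have $L\le2\log(n/s)$. If $m\le n-2$, then Theorem 1.2 and Proposition 1.1 give $m_q(n,s)\le m$. In every case $m_q(n,s)\le n-1$, by the example following Theorem 1.2.

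For the lower bound, let $m=m_q(n,s)$ and $t=m-2s+1\ge1$. If $m=n-1$, then $t=n-2s$. Otherwise Theorem 1.4 applies, and
$$
qs\log\frac ns\le qsL+s\log\frac m{2s}\le Ct+\frac{m-2s}2\le(C+1)\,t .
$$
Together with $t\ge1$, this gives $1+qs\log(n/s)\le(C+2)t$. $\square$
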